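# Subsystems of a zero temperature Fermi sea: Convergence of the full spectrum to a Gibbs distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite block in the ground state of free lattice fermions is compared with the same block held at finite temperature. We prove that, up to a unitary transformation conserving the particle number, the two density matrices approach each other in trace norm whenever the number fluctuations of the block violate the area law. This holds in any dimension, for any regular Fermi surface and for blocks of arbitrary shape. The temperature is asymptotically unique and is given in leading order by the fluctuation-dissipation ratio. For cubes and smooth blocks of size $L$ the distance is $O(1/\ln L)$. For the XX chain this rate is optimal and is reached at $\beta=\pi L/(\ln L+2.178\ldots+o(1))$. Without the unitary transformation, the block becomes perfectly distinguishable from each of its Gibbs states.

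## 1. Introduction

A block cut out of a gapless ground state is in a mixed state, and it is natural to ask whether its weights are thermal. Following Cheong and Henley [1] and Peschel [2], Eisler, Legeza and Rácz [3] proposed that the weights of $L$ spins in the XX chain are Boltzmann factors of the block Hamiltonian with $\beta=\pi L/\ln L$. Their evidence came from the lowest levels, from numerical spectra and from the fluctuations of conserved quantities. They left open the role of the eigenvectors and the extension to higher dimensions.

Much has been learned since. The low-lying spectrum of critical chains has been identified with that of a boundary conformal field theory [4, 5], and a scaling form for the distribution of the weights has been proposed [6]. The entanglement Hamiltonian of the XX chain is inhomogeneous [7], and a parabolic temperature profile reproduces the state well in numerical tests [8]. In higher dimensions the leading terms of the entropies follow from Widom's formula [9–12]. In this order the entropy, the variance of $\ln\rho$ and the number variance have the same ratios as in a degenerate Fermi gas [13–15]. Closest to our subject, Mula et al. [16] estimated the energy of the passive state of a block, that is, its lowest-energy unitary image. They asked how this state is related to the block Hamiltonian.

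These results do not show that the weights as a whole form a Gibbs distribution of the block Hamiltonian. Any fixed number of leading weights carries vanishing probability, and leading-order entropies fix the logarithm of a typical weight only up to a diverging error. Here we prove convergence in trace norm, which to our knowledge was open even for the XX chain.

We consider free fermions on $\mathbb Z^d$ with translation invariant hopping of finite range. The dispersion $e(k)$ is measured from the Fermi energy. The only assumption is that the Fermi surface $\Sigma=\{e=0\}$ is nonempty and that $\nabla e\neq0$ on it.

A block is any finite nonempty set $\Lambda$. It has reduced density matrix $\rho$, particle number $\hat N$, and Hamiltonian $\hat H_\Lambda$ consisting of the terms inside $\Lambda$. Let $B$ be the number of nearest-neighbour bonds leaving $\Lambda$, and $V$ the variance of $\hat N$. The fluctuation-dissipation ratio of [3] becomes

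$$\beta_{\rm eff}=\frac{\nu|\Lambda|}{V},\qquad \nu=\int_\Sigma\frac{dS}{(2\pi)^d|\nabla e|}.\tag{1}$$

For $\beta>0$ and real $\mu$ we define

$$\sigma_{\beta,\mu}=\frac{e^{-\beta(\hat H_\Lambda-\mu\hat N)}}{Z},\qquad D(\beta,\mu)=\min_{U:\,[U,\hat N]=0}\tfrac12\|U\rho U^\dagger-\sigma_{\beta,\mu}\|_1,\tag{2}$$

where $U$ is unitary. Below, $C$ and $c$ are positive constants that depend only on $e$ and may change from line to line. In statements about a fixed shape $\Omega$ they may also depend on $\Omega$. Results (A) and (B) hold for every block with $V\ge CB$.

**(A)** There is a Gibbs state $\sigma_*=\sigma_{\beta_*,\mu_*}$ with the same entropy and mean particle number as $\rho$, such that

$$\Big|\frac{\beta_*}{\beta_{\rm eff}}-1\Big|\le C\frac BV,\qquad D_*:=D(\beta_*,\mu_*)\le C\Big(\frac BV\Big)^{1/3}.\tag{3}$$

**(B)** The temperature is asymptotically unique, and the unitary cannot be omitted. For all $\beta>0$ and all $\mu$,

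$$D(\beta,\mu)\ge1-D_*-e^{-cV\min\{1,(\beta/\beta_*-1)^2\}},\qquad \tfrac12\|\rho-\sigma_{\beta,\mu}\|_1\ge1-D_*-C\frac BV.\tag{4}$$

**(C)** Let $\Lambda=L\Omega\cap\mathbb Z^d$, where $\Omega$ is the cube $(0,1]^d$ or a bounded domain with $C^2$ boundary. For large $L$, $D_*\le C/\ln L$. For the cube, with $\mathbf n$ the outer unit normal of the Fermi sea,

$$\beta_*=\frac{\pi L}{\ln L+O(1)}\;\frac{\int_\Sigma|\nabla e|^{-1}dS}{\int_\Sigma\sum_i|\mathbf n_i|\,dS}.\tag{5}$$

**(D)** For $L$ consecutive spins of the XX chain in zero field, $e=-\cos k$, one has as $L\to\infty$

$$\inf_{\beta,\mu}D\asymp D_*\asymp\frac1{\ln L},\qquad \beta_*=\frac{\pi L}{\ln L+b_*+o(1)},\qquad b_*=2.178\ldots\tag{6}$$

For every fixed $b\ne b_*$, the choice $\beta=\pi L/(\ln L+b)$, $\mu=0$ gives $D\asymp(\ln L)^{-1/2}$.

Section 2 collects the basic formulae. In Section 3 we show that the number fluctuations are Gaussian up to a term of order $B$. This implies that the one-particle spectra of $\rho$ and $\sigma_*$ have the same constant density (Section 4). The multiparticle spectra are compared in Section 5, which proves (A). Section 6 proves (B), and Section 7 proves (C) and (D). Limitations are discussed in Section 8.

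## 2. Reduced density matrix of a Fermi sea

Let $P$ project onto the momenta in $\Gamma=\{e<0\}$, let $Q=1-P$, and let $\chi$ be the indicator function of $\Lambda$. The eigenvalues of $\chi P\chi$ on $\ell^2(\Lambda)$ lie strictly between 0 and 1, since a nonzero trigonometric polynomial cannot vanish on an open set. We write them as $\xi_j=f(\varepsilon_j)$, with $f(z)=1/(1+e^z)$. Then $\rho$ is a product of independent fermionic modes with occupations $\xi_j$ [17]. In particular,

$$\bar N=\sum_jf(\varepsilon_j),\qquad V=\sum_jw(\varepsilon_j),\qquad S=-{\rm tr}\,\rho\ln\rho=\sum_js(\varepsilon_j),$$

where $w=f(1-f)$ and $s(z)=\ln(1+e^{-z})+zf(z)$. We shall use

$$\int w(z)e^{itz}dz=\frac{\pi t}{\sinh\pi t},\qquad\int s(z)\,dz=\frac{\pi^2}3 .$$

By Wick's theorem,

$$V=\sum_x|\langle x|P|0\rangle|^2\,|\Lambda\setminus(\Lambda+x)|=\int\frac{d^dq}{(2\pi)^d}\,\mathcal S(q)|\hat\chi(q)|^2,\qquad\mathcal S(q)=\frac{|\Gamma\setminus(\Gamma+q)|}{(2\pi)^d}.\tag{7}$$

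The function $\mathcal S$ is Lipschitz and equals $\frac12(2\pi)^{-d}\int_\Sigma|\mathbf n\cdot q|\,dS+O(|q|^2)$. Since $\int|q|^2|\hat\chi|^2\le CB$, the Cauchy–Schwarz inequality gives $V^2\le C|\Lambda|B$, that is,

$$1/\beta_{\rm eff}\le CB/V.\tag{8}$$

For a cube, $|\hat\chi|^2=\prod_i\sin^2(Lq_i/2)/\sin^2(q_i/2)$. Replacing $\mathcal S(q)$ by the sum of its values at the $d$ axis projections of $q$ changes it by at most $C\sum_{i\ne j}|q_iq_j|^{1/2}$. This contributes $O(L^{d-1})$ to (7), and the remaining one-dimensional integrals yield

$$V=\frac{L^{d-1}\ln L}{\pi(2\pi)^d}\int_\Sigma\sum_i|\mathbf n_i|\,dS+O(L^{d-1}),\tag{9}$$

in agreement with [9].

All the blocks in (C) satisfy $|\Lambda\setminus(\Lambda+x)|\asymp L^{d-1}\min(|x|,L)$. Indeed, the left side is subadditive in $x$, is at most $B\asymp L^{d-1}$ for a unit step, and equals $|\Lambda|$ beyond the diameter. Comparison with the cube in (7) gives $V\asymp L^{d-1}\ln L$ for all of them.

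## 3. Fluctuations of the particle number

Let $K(\lambda)=\ln{\rm tr}(\rho e^{\lambda\hat N})$. We show that for every block, for $0<\eta\le1$ and for $|{\rm Im}\,\lambda|\le\pi-\eta$,

$$\big|K(\lambda)-\lambda\bar N-\tfrac12\lambda^2V\big|\le C\eta^{-2}(1+|\lambda|)^2e^{2|{\rm Re}\,\lambda|/3}\,B.\tag{10}$$

For dilations of a fixed region, Gaussian behaviour in leading order is known [10, 12, 14]. We need an error bound that is uniform in the shape, and we obtain it by smoothing $\chi$ one scale at a time.

For a summable $\varphi:\mathbb Z^d\to[0,1]$ put

$$K_\varphi(\lambda)=\ln\det(Pe^{\lambda\varphi}P),\qquad P_\lambda=e^{\lambda\varphi/2}P(Pe^{\lambda\varphi}P)^{-1}Pe^{\lambda\varphi/2},\qquad n_\lambda(x)=\langle x|P_\lambda|x\rangle .$$

The determinant and the inverse are taken on the range of $P$, and $K_\chi=K$. For real $\lambda$, $P_\lambda$ is an orthogonal projection. For $\lambda=\lambda_1+i\lambda_2$ it is given by the same formula with $P$ replaced by $P_{\lambda_1}$ and $\lambda$ by $i\lambda_2$. Since ${\rm Re}\,e^{i\lambda_2(\varphi-1/2)}\ge\sin(\eta/2)$, the inverse exists and $\|P_\lambda\|\le C/\eta$. Under a variation of $\varphi$,

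$$\delta K_\varphi(\lambda)=\lambda\sum_xn_\lambda(x)\,\delta\varphi(x).\tag{11}$$

Write $[F]_m$ for $F(\lambda)$ with its Taylor terms of order less than $m$ removed. The central estimate is the following. If $\hat\varphi$ is supported in $|q|\le1/r$, with $r\ge1$, then

$$|[n_\lambda(x)]_2|\le C\eta^{-1}(1+|\lambda|)\,r^{-1-\omega},\qquad\omega=c\,\eta\,e^{-2|{\rm Re}\,\lambda|/3}.\tag{12}$$

### 3.1. Response to a slowly varying weight

We first prove (12) with $\omega=0$. The relations $P_\lambda e^{-\lambda\varphi/2}Q=0$ and $(1-P_\lambda)e^{\lambda\varphi/2}P=0$ give

$$P_\lambda-P=P_\lambda e^{-\lambda\varphi/2}\,Pe^{\lambda\varphi/2}Q-(1-P_\lambda)e^{\lambda\varphi/2}\,Qe^{-\lambda\varphi/2}P .$$

Let $M=4(1+|\lambda|)$, and let $E_i$, $i\ge0$, project onto the momenta whose distance from $\Sigma$ lies in $[iM/r,(i+1)M/r)$. For $l<iM$, multiplication by $\varphi^l$ cannot move such a momentum across $\Sigma$. Expanding the rightmost exponentials, we find for $i\ge1$

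$$\|(P_\lambda-P)E_i\|\le\frac C\eta e^{|\lambda|/2}\sum_{l\ge iM}\frac{(|\lambda|/2)^l}{l!}\le\frac C\eta e^{2|\lambda|-iM}\le\frac C\eta e^{-2i}.$$

The last bound is trivial for $i=0$. It also holds with $E_i$ on the left, because $P_\lambda^\dagger=P_{\bar\lambda}$. Hence $\|E_i(P_\lambda-P)E_j\|\le C\eta^{-1}e^{-i-j}$.

Since $\|E_i|x\rangle\|^2\le C(i+1)M/r$, summation over $i$ and $j$ gives $|n_\lambda(x)-n_0(x)|\le CM/(\eta r)$. By Cauchy's estimate the linear Taylor coefficient is $O(1/r)$. This proves the case $\omega=0$.

### 3.2. Cancellation of the nonlinear response

Take $x=0$. Adding a constant to $\varphi$ leaves $P_\lambda$ unchanged, so here we may assume $\varphi(0)=0$ and $|\varphi|\le1$. By the Neumann series, the coefficient of $\lambda^m$ in $n_\lambda(0)$ is

$$a_m(\varphi)=\sum_{l=1}^m(-1)^l\sum_{\substack{m_1+\dots+m_l=m\\ m_i\ge1}}\frac{\langle0|P\varphi^{m_1}P\cdots\varphi^{m_l}P|0\rangle}{m_1!\cdots m_l!}.\tag{13}$$

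The sum has fewer than $2^m$ terms. We claim that

$$|a_m(\varphi)|\le C^m\,r^{-1-1/(8d)},\qquad m\ge2.\tag{14}$$

*Localization.* Fix a function $W\ge0$ on $\mathbb R^d$ with $W(0)=1$, whose Fourier transform is smooth, nonnegative and supported in the unit ball. Put

$$R=r^{1+1/(4d)},\qquad\psi(x)=\varphi(x)W(x/R).$$

Then $|\psi|\le1$, $\psi(0)=0$ and $\|\psi\|_2^2\le\|\psi\|_1\le CR^d$. Moreover, $\hat\psi$ is supported in $|q|\le2/r$.

Multiplication by the indicator of a smooth domain is bounded on the Sobolev space $H^\kappa$ for $0\le\kappa<1/2$ [18]. Applied to $\Gamma$, this says that $P$ is bounded in the norm $\|(1+|x|)^\kappa v\|_2$. Also,

$$|\varphi^j-\psi^j|\le Cj\,\big((1+|x|)/R\big)^{2\kappa}.$$

Replace the factors in (13) one at a time, and estimate the vectors on both sides of the replaced factor in the weighted norm. This gives $|a_m(\varphi)-a_m(\psi)|\le C^mR^{-2\kappa}$. We choose $\kappa<1/2$ so that $R^{2\kappa}=r^{1+1/(8d)}$. It remains to bound $a_m(\psi)$.

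*Flattening of the Fermi surface.* Put $\tau=2m/r$. We may assume that $\tau$ is below a small constant, since otherwise (14) follows from $|a_m|\le2^m$.

For a set $G$ of momenta, let $P_G$ be the corresponding projection. Let $\Psi(G)$ be the sum (13) with each numerator replaced by the value at the origin of the function $P_G\psi^{m_1}\cdots P_G\psi^{m_l}$. Decomposing $P|0\rangle$ into plane waves gives

$$a_m(\psi)=\int_\Gamma\frac{d^dk}{(2\pi)^d}\,\Psi(\Gamma-k).$$

All functions $v$ occurring in $\Psi$ have Fourier support in the ball $|p|\le\tau$, so that $|v(0)|\le C\tau^{d/2}\|v\|_2$. Hence $|\Psi(G)|\le C2^m(\tau R)^{d/2}$. If $G$ contains the ball, then $\Psi(G)=0$, because $\psi(0)=0$. Thus only the momenta $k=k_0-u\mathbf n$ with $k_0\in\Sigma$ and $0<u\le\tau$ contribute. The Jacobian of these coordinates is $1+O(\tau)$.

Inside the ball, $\Gamma-k$ differs from the half-space $G_u=\{\mathbf n\cdot p<u\}$ by a set of volume at most $C\tau^{d+1}$. Each function on which a projection acts has $\ell^1$ norm at most $CR^d$, and this bounds its Fourier transform. Replacing the projections one at a time therefore gives

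$$|\Psi(\Gamma-k)-\Psi(G_u)|\le Cm2^m(\tau R)^d\tau^{1/2}.$$

After integration,

$$a_m(\psi)=\int_\Sigma\frac{dS}{(2\pi)^d}\int_0^\infty\Psi(G_u)\,du+O\big(C^m(R/r)^dr^{-3/2}\big).\tag{15}$$

The error is $O(C^mr^{-5/4})$.

*The half-space.* The inner integral vanishes for $m\ge2$. This is the cancellation behind the strong Szegő theorem [19], and it can be checked by a Wiener–Hopf factorization. We use power series in $\lambda$ up to order $m$, so that all momenta stay inside the ball.

Write $\Theta=P_{G_u}$. Then $\Psi(G_u)$ is the coefficient of $\lambda^m$ in $y(0)$, where $y$ is the unique series solving

$$y+\Theta(e^{\lambda\psi}-1)y=1.$$

Split $\psi=\psi_++\psi_-$ according to the sign of $\mathbf n\cdot p$. The solution is $y=e^{-\lambda\psi_-}\Theta e^{-\lambda\psi_+}$. Indeed, $\psi_-$ lowers $\mathbf n\cdot p$ and $\psi_+$ raises it, so that

$$\Theta y=y,\qquad\Theta e^{\lambda\psi}y=\Theta e^{\lambda\psi_+}\Theta e^{-\lambda\psi_+}=1.$$

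On functions with $\mathbf n\cdot p\ge0$, the operator $\int_0^\infty(1-\Theta)\,du$ is the Fourier multiplier $\partial=\mathbf n\cdot p$, which obeys the Leibniz rule. Therefore

$$\int_0^\infty(y(0)-1)\,du=-e^{\lambda\psi_+(0)}\big(\partial e^{-\lambda\psi_+}\big)(0)=\lambda\,(\partial\psi_+)(0).$$

The result is linear in $\lambda$, and (14) follows.

### 3.3. Summation over scales

Consider $F(\lambda)=r[n_\lambda(x)]_2/(\lambda+4i)$. By Section 3.1, $|F|\le C/\eta$ in the strip $|{\rm Im}\,\lambda|<\pi-\eta/2$. By (14), $|F|\le Cr^{-1/(8d)}$ in a fixed disc around the origin.

The strip is mapped onto the unit disc by $\zeta=\tanh(X+iY)$, where $X+iY=\pi\lambda/(4\pi-2\eta)$. For $|{\rm Im}\,\lambda|\le\pi-\eta$,

$$1-|\zeta|^2=\frac{2\cos2Y}{\cosh2X+\cos2Y}\ge c\,\eta\,e^{-2|{\rm Re}\,\lambda|/3}.$$

Hadamard's three-circle theorem gives $|F|\le C\eta^{-1}r^{-c(1-|\zeta|^2)}$, which is (12).

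For $j\ge0$, let $\varphi_j$ be the convolution of $\chi$ with $W(x/2^j)$, the latter normalized to unit sum. Put $\varphi_{-1}=\chi$. Since $\|\chi(\cdot+x)-\chi\|_1\le C|x|B$, we have

$$\|\varphi_{j+1}-\varphi_j\|_1\le C2^jB.$$

Integrate (11) along the segment from $\varphi_j$ to $\varphi_{j+1}$. For $j\ge0$ use (12) with $r=2^j$, and for $j=-1$ use $\|P_\lambda\|\le C/\eta$. This gives

$$\big|[K_{\varphi_{j+1}}]_3-[K_{\varphi_j}]_3\big|\le C\eta^{-1}(1+|\lambda|)^2\,2^{-j\omega}B .$$

As $j\to\infty$, $\|\varphi_j\|_\infty\to0$ while $\|\varphi_j\|_1=|\Lambda|$. Hence $K_{\varphi_j}\to\lambda\bar N$ locally uniformly, and $[K_{\varphi_j}]_3\to0$. The sum over $j$ produces a factor $C/\omega$ and proves (10).

## 4. One-particle spectra

We use test functions $g$ that are analytic in $|{\rm Im}\,z|\le\eta\le1$, with finite norm

$$\|g\|_\eta=\sup_{|{\rm Im}\,z|\le\eta}|g(z)|\,e^{4|{\rm Re}\,z|/5}.$$

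### 4.1. The entangled block

The function $K'(z\pm i\pi)=\sum_j(1-e^{\varepsilon_j-z})^{-1}$ has a pole of unit residue for each level $\varepsilon_j$. Thus

$$2\pi i\sum_jg(\varepsilon_j)=\int_{{\rm Im}\,z=-\eta}g(z)K'(z+i\pi)\,dz-\int_{{\rm Im}\,z=\eta}g(z)K'(z-i\pi)\,dz .$$

The part $\bar N+\lambda V$ of $K'(\lambda)$ contributes $2\pi iV\int g$. The remainder is bounded by (10) and Cauchy's estimate, which costs one more factor $1/\eta$. We obtain

$$\Big|\sum_jg(\varepsilon_j)-V\int g\Big|\le C\eta^{-3}B\,\|g\|_\eta .\tag{16}$$

### 4.2. The thermalized block

Let $h$ be the hopping matrix, and let $h'$ be obtained from it by deleting the couplings between $\Lambda$ and its complement. Put $X=\beta(h-\mu)$ and $X'=\beta(h'-\mu)$. The levels $\varepsilon_j'$ of $\sigma_{\beta,\mu}$ are the eigenvalues of $X'$ on $\ell^2(\Lambda)$. Other thermal quantities will also carry a prime. We work in the window

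$$\tfrac12\beta_{\rm eff}\le\beta\le2\beta_{\rm eff},\qquad|\mu|\le B/V,\tag{17}$$

where $\beta$ is large by (8).

The difference of the resolvents of $X$ and $X'$ has rank at most $CB$. Its norm is at most twice the inverse distance from the spectra. Cauchy's formula therefore gives

$$\|g(X)-g(X')\|_1\le C\eta^{-1}B\|g\|_\eta.$$

The integrated density of states $\mathcal N(E)$ of $h$ is smooth near $E=0$, with slope $\nu$. Hence

$${\rm tr}\,\chi g(X)=\frac{|\Lambda|}\beta\Big[\nu\int g+O\big((|\mu|+\beta^{-1})\|g\|_\eta\big)\Big].$$

By (8) and (17) the error is $O(B\|g\|_\eta)$, and so

$$\Big|\sum_jg(\varepsilon_j')-\frac{\beta_{\rm eff}}\beta V\int g\Big|\le C\eta^{-1}B\,\|g\|_\eta .\tag{18}$$

For a fixed $g\in C_c^\infty(\mathbb R)$, the trace norm bound and (18) hold with right side $C_gB$. To see this, expand $g$ in powers of the Cayley transform $Y=(X-i)/(X+i)$, and use $\|Y^l-Y'^l\|_1\le C|l|B$.

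The Fermi function is analytic and bounded in $|{\rm Im}\,z|\le1+|{\rm Re}\,z|$. We apply the resolvent estimate on the boundary of this region, closed at $|{\rm Re}\,z|=C\beta$. The Sommerfeld correction is $O(|\Lambda|/\beta^2)=O(B)$, so

$$\bar N'=|\Lambda|\,\mathcal N(\mu)+O(B\ln\beta).$$

The left side is strictly increasing in $\mu$, and $\bar N=|\Lambda|\mathcal N(0)$. Thus $\bar N'=\bar N$ defines a continuous function $\mu(\beta)$ with

$$|\mu(\beta)|\le\frac{CB\ln\beta}{|\Lambda|}\le\frac B{2V}.\tag{19}$$

Along this curve, (16) and (18) give

$$S=\frac{\pi^2}3V+O(B),\qquad S'=\frac{\pi^2}3\frac{\beta_{\rm eff}}\beta V+O(B).$$

By continuity, $S'=S$ at some $\beta_*$ in the window, and there $V\beta_{\rm eff}/\beta_*=V+O(B)$. With $\mu_*=\mu(\beta_*)$ this proves the first part of (3). It also shows that the levels of $\sigma_*$ obey (16), with $\eta^{-1}$ in place of $\eta^{-3}$.

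## 5. Multiparticle spectra

### 5.1. Distribution of the weights

By Mirsky's inequality [20], the trace distance of two Hermitian matrices is at least the $\ell^1$ distance of their ordered eigenvalues. The minimum in (2) is therefore reached by assigning, in each sector $\hat N=n$, the decreasing weights of $\rho$ to the increasing energies of $\hat H_\Lambda$. The resulting passive state $\rho^\downarrow$ does not depend on $\beta$ or $\mu$.

Define a probability density on $\mathbb R\times\mathbb Z$ by

$$p(x,n)=e^{-x}\,\#\{\text{weights of }\rho\text{ in sector }n\text{ that are at least }e^{-x}\},$$

and define $p'$ in the same way from the Gibbs state. The $\ell^1$ distance of two ordered sequences is the area between their counting functions. Hence

$$2D=\|\rho^\downarrow-\sigma_{\beta,\mu}\|_1=\|p-p'\|_1 .\tag{20}$$

This is a sector-wise form of the spectral functional of Haagerup and Størmer [21], also used in [22]. For tensor powers of a fixed state, the idea of matching the mean and variance of $\ln\rho$ is known from entanglement conversion [23].

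The Fourier transform of $p$ is

$$\sum_n\int e^{itx+i\theta n}p(x,n)\,dx=\frac{{\rm tr}(\rho^{1-it}e^{i\theta\hat N})}{1-it}=\frac{e^{itS+i\theta\bar N}}{1-it}\,\Phi(t,\theta),\tag{21}$$

where

$$\Phi=\prod_je^{-i\xi_jy_j}\big(1-\xi_j+\xi_je^{iy_j}\big),\qquad y_j=t\varepsilon_j+\theta .$$

For real arguments, the $j$th factor has modulus at most $\exp[-w(\varepsilon_j)(1-\cos y_j)]$. Thus $|\Phi|\le e^{-A}$ with

$$A(t,\theta)=\sum_jw(\varepsilon_j)(1-\cos y_j).$$

Apply (16) to $g(z)=w(z)(1-\cos(tz+\theta))$ with $\eta=1/(1+|t|)$ and $|\theta|\le\pi$. Both $\|g\|_\eta$ and $\int g=1-\pi t\cos\theta/\sinh\pi t$ are of order $\min(1,t^2+\theta^2)$. Therefore

$$A(t,\theta)\ge\big[cV-C(1+|t|)^3B\big]\min(1,t^2+\theta^2).\tag{22}$$

For $\sigma_*$, the quantity $A'$ obeys the same bound with the first power of $1+|t|$.

### 5.2. Comparison with the Gibbs weights

Fix a small constant $c_0$, and let primes refer to $\sigma_*$. Suppose $T\ge1$ is such that

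$$A,\,A'\ge cV^{1/6}\quad\text{for }|t|\le T,\ |\theta|\le\pi,\ \max(|t|,|\theta|)\ge c_0 .\tag{23}$$

We show that this implies

$$D_*\le C\,(B/V+1/T).\tag{24}$$

By (22) we may take $T=c(V/B)^{1/3}$, so (24) completes the proof of (A).

First let $t,\theta$ be complex, of modulus at most $2c_0$, and put $\delta^2=|t|^2+|\theta|^2$. Then $\ln\Phi=\sum_jg(\varepsilon_j)$, where, with $y=tz+\theta$,

$$g(z)=\ln\big[1+f(z)(e^{iy}-1)\big]-if(z)y .$$

For ${\rm Re}\,z\ge0$ and $|{\rm Im}\,z|\le1$ we have $|g|\le C|f||y|^2e^{2|y|}$. For ${\rm Re}\,z\le0$ we use the equivalent expression with $f\to1-f$ and $y\to-y$. Thus $\|g\|_1\le C\delta^2$ if $c_0$ is small. Section 4 gives

$$\ln\Phi=-\frac V2\Big(\frac{\pi^2}3t^2+\theta^2\Big)+O(V\delta^3+B\delta^2),\qquad|\ln\Phi-\ln\Phi'|\le CB\delta^2 .\tag{25}$$

If the imaginary parts of $t$ and $\theta$ are at most $V^{-1/2}$ in modulus, it follows that

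$$|\Phi-\Phi'|\le CB\delta^2e^{-V\delta^2/4}\le C\frac BVe^{-V\delta^2/8}.$$

By Cauchy's estimate, on the real square $|t|,|\theta|\le c_0$ the derivatives of $\Phi-\Phi'$ of order $l\le2$ are bounded by $C(B/V)V^{l/2}e^{-cV\delta^2}$.

In the region (23) we differentiate the product directly. The first and second derivatives of its $j$th factor are bounded by $Cw(\varepsilon_j)(1+\varepsilon_j^2)$, and these bounds sum to at most $CV$. Omitting two factors lowers $A$ by at most 1. Hence $\Phi$, $\Phi'$ and their derivatives up to second order are bounded there by $CV^2e^{-cV^{1/6}}$.

Convolve $p-p'$ in $x$ with $Tk(Tx)$, where $k$ is a probability density whose Fourier transform is smooth and supported in $[-1,1]$. Call the result $q$. Both $p$ and $p'$ are mixtures of shifted exponential densities, so a translation by $a$ changes either of them by at most $2|a|$ in $L^1$. Thus

$$\|p-p'-q\|_1\le C/T.$$

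Since $S'=S$ and $\bar N'=\bar N$, the centred Fourier transform of $q$ is

$$\hat q=\frac{\hat k(t/T)}{1-it}\,(\Phi-\Phi').$$

Use the Cauchy–Schwarz inequality with the weight $1+[(x-S)^2+(n-\bar N)^2]/V$, followed by Parseval's identity. The derivative bounds give

$$\|q\|_1\le C\sqrt V\,\Big\|\Big(1-\frac{\partial_t^2+\partial_\theta^2}V\Big)\hat q\Big\|_2\le C\frac BV+CV^{5/2}e^{-cV^{1/6}}\le C\frac BV .$$

This proves (24).

## 6. Comparison with other thermal states

### 6.1. Uniqueness of the temperature

Let $\varepsilon_j^*$ be the levels of $\sigma_*$. Those of $\sigma_{\beta,\mu}$ are $\varepsilon_j^*+y_j$, with

$$y_j=\alpha\varepsilon_j^*+\alpha',\qquad\alpha=\beta/\beta_*-1,\qquad\alpha'=\beta(\mu_*-\mu).$$

The two states commute. Since $w$ is the second derivative of $\ln(1+e^{-z})$, their fidelity $\mathcal F={\rm tr}\sqrt{\sigma_*\sigma_{\beta,\mu}}$ is given by

$$-\ln\mathcal F=\frac12\sum_j\int_0^{|y_j|}\min(u,|y_j|-u)\,w(\varepsilon_j^*+u\,{\rm sgn}\,y_j)\,du .$$

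The ratio $w(z+u)/w(z)$ lies between $e^{-|u|}$ and $e^{|u|}$. The $j$th term is therefore at least $c\,w(\varepsilon_j^*)\min(1,y_j^2)$. The sum is then at least $cA'(t,\theta)$, where $(t,\theta)=(\alpha,\alpha')/\max(1,\sqrt{\alpha^2+\alpha'^2})$. By (22),

$$-\ln\mathcal F\ge cV\min(1,\alpha^2+\alpha'^2).$$

For $|\alpha|,|\alpha'|\le1/10$, the $j$th term is also at most $C(\alpha^2+\alpha'^2)/\cosh(4\varepsilon_j^*/5)$. In this case (18) gives $-\ln\mathcal F\le CV(\alpha^2+\alpha'^2)$.

Half the trace norm of $\sigma_*-\sigma_{\beta,\mu}$ lies between $1-\mathcal F$ and $\sqrt{1-\mathcal F^2}$. With (20) and the triangle inequality, we obtain

$$1-D_*-e^{-cV\min(1,\alpha^2+\alpha'^2)}\le D(\beta,\mu)\le D_*+C\sqrt{V(\alpha^2+\alpha'^2)} .\tag{26}$$

The upper bound is trivial when $\alpha$ or $\alpha'$ is not small. The lower bound contains the first inequality of (4).

### 6.2. The role of the eigenvectors

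If $\alpha^2+\alpha'^2$ exceeds a small constant, the second inequality of (4) follows from (26) and $\|\rho-\sigma_{\beta,\mu}\|_1\ge2D$. Otherwise, (8) and (19) place $(\beta,\mu)$ in the window (17).

Suppose $\mu\ge0$, and let $\hat M$ count the particles in the modes with $\varepsilon_j'\in[1,2]$. By (18), applied to a smooth bump, there are at least $cV$ such modes. In the Gibbs state, $\hat M$ thus has mean $m\ge cV$ and variance at most $m$.

Now take $g\in C_c^\infty(0,3)$, nonnegative and equal to 1 on $[1,2]$. Since $\mu\ge0$, we have $Pg(X)=0$, and therefore

$${\rm tr}\,\rho\hat M\le{\rm tr}\,P\big[g(X')-g(X)\big]P\le CB .$$

By Markov's inequality, the event $\hat M\ge m/2$ has probability at most $CB/V$ in $\rho$. By Chebyshev's inequality, it has probability at least $1-C/V$ in $\sigma_{\beta,\mu}$. For $\mu<0$ one counts holes in $[-2,-1]$ and replaces $P$ by $Q$. This completes the proof of (B).

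## 7. Regular blocks and the XX chain

### 7.1. Cubes and smooth blocks

Formula (5) follows from (1), (3) and (9). To obtain $D_*\le C/\ln L$ we verify (23) with $T=c\ln L$. The bound on $A'$ is already known in this range, and (22) covers $A$ for $|t|\le4\pi$. For larger $|t|$ we show that the levels $\varepsilon_j$ leave no gap wider than $C/\ln L$ in $[-1,1]$.

Choose $k_0\in\Sigma$, and label and orient the axes so that $\partial_1e(k_0)>0$. Put $\ell=L^{1/6}$. The set $\Omega$ contains a ball touching its supporting plane at minimal $x_1$. After a lattice translation, $\Lambda$ therefore lies in $x_1\ge1$ and, for large $L$, contains all sites with

$$\sqrt\ell\le x_1\le\ell+1,\qquad|x_\perp|_\infty\le\ell^3+1.$$

We first construct trial functions in the continuum. Let $P_-$ project onto $p_1<0$ and $\chi_+$ onto $x_1>0$. The Mellin transform diagonalizes $\chi_+P_-\chi_+$: the generalized eigenfunction $x_1^{-1/2+i\varepsilon/2\pi}$ has eigenvalue $f(\varepsilon)$. For $|\varepsilon|\le1$ and a fixed normalized $a\in C_c^\infty(\frac12,1)$, set

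$$v(x_1)=(\ln\ell)^{-1/2}\,a\Big(\frac{\ln x_1}{\ln\ell}\Big)\,x_1^{-1/2+i\varepsilon/2\pi}.$$

Its Mellin transform has width $O(1/\ln\ell)$, so $\|\chi_+(P_--f(\varepsilon))v\|\le C/\ln\ell$. Also $\|v\|=1$, $\|\partial_1v\|\le C\ell^{-1/2}$ and $|\hat v|^2\le\ell$.

Put $F=v(x_1)u(x_\perp)$, where $u$ is any normalized combination of the lowest $\lfloor\ell^{d-1}\rfloor$ Dirichlet modes of the cube $|x_\perp|_\infty\le\ell^3$. Then $\|\nabla u\|\le C\ell^{-2}$. For $d=1$ the factor $u$ is absent.

Near $p=0$, the periodically continued set $\Gamma-k_0$ differs from $\{p_1<0\}$ only where $|p_1|\le C|p_\perp|$. This region carries a weight $O(1/\ell)$ of $|\hat F|^2$, and so does the region $|p|\ge c$. Hence

$$\|\chi_+(P_{\Gamma-k_0}-f(\varepsilon))F\|\le C/\ln\ell .$$

To return to the lattice, use the contraction

$$(JF)(x)=\int_{[0,1]^d}F(x-y)\,dy.$$

It intertwines $\chi_+$ and all periodic Fourier multipliers with their lattice counterparts. By Poincaré's inequality, $\|JF\|\ge1-C\ell^{-1/2}$. The vectors $e^{ik_0\cdot x}JF$ are supported in $\Lambda$. They span a space of dimension $\lfloor\ell^{d-1}\rfloor$ on which $\chi P\chi-f(\varepsilon)$ has norm at most $C/\ln L$. Thus every subinterval of $[-1,1]$ of length $C/\ln L$ contains at least $\lfloor\ell^{d-1}\rfloor$ levels.

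For $4\pi\le|t|\le c\ln L$, the part of $[-1,1]$ where $\cos(t\varepsilon+\theta)\le0$ contains at least $c|t|$ disjoint intervals of length $\pi/|t|$. Counting the levels in them gives

$$A\ge c\,\ell^{d-1}\ln L\ge cV^{1/6}.$$

This is (23), and (C) follows from (24).

### 7.2. The XX chain

For consecutive spins, the Jordan–Wigner transformation identifies the spin and fermion density matrices. Here $B=2$ and $\nu=1/\pi$, and $\mu_*=0$ by particle-hole symmetry. We use the known expansions [3, 24]

$$V=\frac{\ln2L+\gamma+1}{\pi^2}+o(1),\qquad S=\frac13\ln2L+\Upsilon_1+o(1),$$

where $\gamma$ is Euler's constant and $\Upsilon_1=0.4950179\ldots$

For the lower bound we may assume $D(\beta,\mu)\le1/2$. Then (26) gives $\alpha,\alpha'=O(V^{-1/2})$. The thermal levels are $\varepsilon_j'=-\beta(\cos\frac{\pi j}{L+1}+\mu)$. Replacing the sums over $j$ by integrals costs $O(\beta/L)$, so

$$V'=\frac L{\pi\beta}+o(1),\qquad S'=\frac{\pi L}{3\beta}+o(1).$$

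Setting $S'=S$ gives the value of $\beta_*$ in (6), with

$$b_*=\ln2+3\Upsilon_1=2.178\ldots$$

In general, $\Delta_S=S'-S$ and $\Delta_V=V'-V$ are $O(\sqrt V)$, and they cannot both be small:

$$\Delta_S-\frac{\pi^2}3\Delta_V\longrightarrow\frac{1+\gamma}3-\Upsilon_1=0.0307\ldots\tag{27}$$

Let $\Delta_N=\bar N'-\bar N$. By (20) and (21), for all real $t$ and $\theta$,

$$2D\ge\frac{|\Phi|}{|1-it|}\,\Big|1-e^{it\Delta_S+i\theta\Delta_N}\,\frac{\Phi'}{\Phi}\Big|.\tag{28}$$

As in (25), $|\Phi|\ge c$ for $\delta\le V^{-1/2}$. Also, $\ln(\Phi'/\Phi)$ is analytic in a fixed neighbourhood of the origin and bounded there by $C(1+|\Delta_V|)\delta^2$. There are two cases.

If $|\Delta_S|$ is bounded away from zero, take $\theta=0$ and $t=cV^{-1/2}$ with $c$ small. The total exponent in (28) is $it\Delta_S+O((1+|\Delta_S|)/V)$, and its modulus is at most 1. Hence $D\ge c|\Delta_S|V^{-1/2}$ for large $L$.

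If $|\Delta_S|\le0.01$, then $|\Delta_V|\asymp1$ by (27). Take $t=0$ and $\theta=V^{-1/2}$. Then

$$\ln|\Phi'/\Phi|=-\frac{\Delta_V}{2V}+O(V^{-3/2}),$$

so $D\ge c/V$.

In both cases $D\ge c/\ln L$, which together with (C) proves (6).

Finally, let $\beta=\pi L/(\ln L+b)$ and $\mu=0$. The upper bound in (26) gives $D\le C(\ln L)^{-1/2}$. Since $\Delta_S\to(b-b_*)/3$, the first case gives the matching lower bound when $b\ne b_*$. This completes the proof of (D).

## 8. Final remarks

The effective temperature of [3] describes the entire spectrum of the block, sector by sector. Once all the work available to number-conserving unitaries has been extracted, the block is close to a Gibbs state for every bounded observable. For blocks of an infinite Fermi sea, this answers the question about the passive state raised in [16]. Before the extraction, the measurement of Section 6.2 tells the two states apart almost with certainty.

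The definitions of the temperature in [3] agree in leading order but give different constants $b$. Result (D) singles out the constant obtained by matching entropies. The fluctuation-dissipation value $b=\ln2+\gamma+1=2.270\ldots$ also gives convergence, but more slowly. For regular blocks in $d\ge2$, the admissible relative width $V^{-1/2}$ in (26) is smaller than $B/V$. There $\beta_{\rm eff}$ gives the leading order of $\beta_*$, but we do not claim that it can replace $\beta_*$ in the bound on $D_*$.

No reflection symmetry of $e(k)$ was used, and the Fermi sea may be disconnected. Results (A)–(C) therefore include the current-carrying states of the XX chain [25] whenever their Fermi points are regular. In that case $\hat H_\Lambda$ contains the current term with its Lagrange multiplier.

Several questions remain open. We have not shown that the exponent $1/3$ in (3) is optimal, and the optimality of $1/\ln L$ is proved only for the XX chain. Nothing is asserted about the locality of $U$. Van Hove points on the Fermi surface are excluded, and interacting systems are beyond the method.
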